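\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Limiting densities of Fibonacci-type sequences]{Limiting densities of Fibonacci-type sequences modulo prime powers: an asymptotic formula and the limit points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bragman and Rowland gave an algorithm for the limiting density $\dens(p)$ of the Fibonacci numbers modulo powers of a prime $p$, and asked for the limit points of these densities. We extend their theorem to all sequences with $u_{n+2}=Pu_{n+1}+u_n$, and we prove an asymptotic formula for the density in terms of the period. It holds as $p\to\infty$ through all primes, including any Wall--Sun--Sun primes. For the Fibonacci numbers we show that $\dens(p)\ll p^{-1/2}$ infinitely often, and that every limit point lies in an explicit set $\{\frac34,\frac58,\frac7{16},\frac{11}{32},\dots\}\cup\{0\}$. If GRH holds and Wall--Sun--Sun primes have density zero, then every point of this set is a limit point, and we find the limiting distribution.
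\end{abstract}

\maketitle

\section{Introduction}

For an integer sequence $u$ and a prime $p$, put
\[
\dens_u(p)=\lim_{k\to\infty}\frac{|\{u_n \bmod p^k:n\ge0\}|}{p^k}.
\]
This is the Haar measure of the closure of $\{u_n\}$ in $\Z_p$. For the Fibonacci sequence $F$ we write $\dens(p)$.

\subsection*{Previous results}
Rowland and Yassawi \cite{RY} computed $\dens(11)$. Bragman and Rowland \cite[Theorem 1]{BR} proved that for odd $p$
\begin{equation}\label{BR}
\dens(p)=\frac{N(p)}{p^e}+\frac{Z(p)}{2p^{2e-1}(p+1)},\qquad e=\nu_p\bigl(F_{p-(5/p)}\bigr).
\end{equation}
Here an index $i$ in one period of $F$ modulo $p$ is a \emph{Lucas zero} if $p$ divides the Lucas number $L_i$. The integer $N(p)$ counts the residues $F_i\bmod p^e$ at the other indices, and $Z(p)\le 2$ counts the Lucas zeros whose residue is not among these. They call \eqref{BR} an algorithm rather than a formula, because finding $N(p)$ and $Z(p)$ requires listing a whole period. They ask whether $\dens(p)$ can be arbitrarily small, and what the limit points of $\{\dens(p)\}$ are.

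Frequencies of residues modulo $p$ were studied by Schinzel \cite{Sch} and Somer \cite{So}, among others. A residue occurs at most four times in a period, which determines $N(p)$ up to a constant factor. The sharpest result I know is due to Javaheri \cite{Ja}. He showed that $F$ takes fewer than $\frac34(p+1)+\frac12\sqrt p$ values modulo $p$, so that $\limsup\dens(p)\le\frac34$. He also found the exact number of values when the period is $2(p+1)$.

\subsection*{New results}
Let $P\neq0$ be an integer, and let $u$ be any integer sequence with $u_{n+2}=Pu_{n+1}+u_n$. Put
\[
D=P^2+4,\qquad \Delta=u_1^2-Pu_0u_1-u_0^2 .
\]
Throughout, $p$ is a prime not dividing $2D\Delta$, and $\epsilon=(D/p)$. For $F$ this excludes only $p=2,5$. All implied constants are absolute.

Let $\pi(p)$ be the period of $u$ modulo $p$. Let $e$ be the largest integer such that $\pi(p)$ is also a period modulo $p^e$. For $F$ this is the $e$ of \eqref{BR}, and the primes with $e\ge2$ are the Wall--Sun--Sun primes. The numbers
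\[
h=\pi(p)/2,\qquad t=(p-\epsilon)/h
\]
are integers (see Section~\ref{exact}).

Let $R=\Z_p[\theta]=\Z_p[x]/(x^2-Px-1)$, with conjugation $\bar\theta=P-\theta$. For $x\in R$ let $\nu(x)=\sup\{k:x\in p^kR\}$. For $j\in\{0,1\}$ define
\[
\rho=-\frac{u_1-\bar\theta u_0}{u_1-\theta u_0},\qquad
s_j=\min\bigl(e,\nu(\rho^h-(-1)^{jh})\bigr),\qquad
\sigma_j=\begin{cases}\frac12& s_j=e,\\ 1& s_j<e.\end{cases}
\]
For $F$ we have $\rho=-1$. Hence $\sigma_1=\frac12$, while $\sigma_0=\frac12$ for even $h$ and $\sigma_0=1$ for odd $h$.

The main result evaluates the density with no enumeration of residues.

\begin{theorem}\label{A}
Put $\Theta=1-(1-\sigma_0h/p^e)(1-\sigma_1h/p^e)$. Then
\[
\dens_u(p)=\Theta+\begin{cases}
O\bigl(\min(h^{2/3},p^{1/2})/p\bigr)& e=1,\\
O\bigl(\min(h^{4/5},p^{2/3})/p^e\bigr)& e\ge2.
\end{cases}
\]
In particular $\dens_u(p)=\Theta\cdot(1+O(h^{-1/5}))$. If $e=1$, then also
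\begin{equation}\label{explicit}
\Bigl|\dens_u(p)-1+\Bigl(1-\frac{\sigma_0}t\Bigr)\Bigl(1-\frac{\sigma_1}t\Bigr)\Bigr|\le\frac{4\sigma_0\sigma_1}{\sqrt p}+\frac5p .
\end{equation}
\end{theorem}

For a fixed sequence, $h\to\infty$ as $p\to\infty$. So, as $p\to\infty$ through all primes,
\[
\dens(p)\sim\begin{cases}
1-\bigl(1-\frac{\pi(p)}{4p^e}\bigr)^2& 4\mid\pi(p),\\[4pt]
1-\bigl(1-\frac{\pi(p)}{2p^e}\bigr)\bigl(1-\frac{\pi(p)}{4p^e}\bigr)& 4\nmid\pi(p).
\end{cases}
\]

Theorem~\ref{A} rests on an exact formula that extends \eqref{BR}. Let
\[
J=\#\{(m,n):0\le m,n<2h,\ m\text{ even},\ n\text{ odd},\ u_m\equiv u_n \ (\mathrm{mod}\ p^e)\}.
\]
Call $n$ \emph{critical} if $p\mid 2u_{n+1}-Pu_n$. For $F$ this means $p\mid L_n$. Let $Z_j$ be the number of critical $n\in[0,2h)$ of parity $j$ such that $u_n\not\equiv u_m\pmod{p^e}$ for all $m$ of the other parity.

\begin{theorem}\label{B}
\textup{(a)} We have $Z_j\le2$ and
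\[
\dens_u(p)=\frac{(\sigma_0+\sigma_1)h-\sigma_0\sigma_1J}{p^e}-\sum_{j=0}^1Z_j\Bigl(\frac{\sigma_j}{p^e}-\beta_j\Bigr),
\]
where $\beta_j=1/(2p^{2e-1}(p+1))$ if $s_j=e$, and $\beta_j=p^{-e-s_j}$ otherwise.

\textup{(b)} For $F$ we have $Z(p)=Z_0+Z_1$. Let $Q_n=(1+\sqrt2)^n+(1-\sqrt2)^n$. Then
\[
Z(p)=\begin{cases}
1& h\text{ is odd and }p^e\nmid Q_h,\\
2& 4\mid h\text{ and }p^e\nmid Q_{h/2},\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

For example, take $F$ and $p=19$. Then $h=9$, $J=4$ and $19\nmid Q_9=2786$. So $\dens(19)=\frac{23}{38}-\frac1{40}=\frac{441}{760}$, in agreement with \cite{BR}.

We now turn to the questions of Bragman and Rowland. Put
\[
\lambda_m=\frac{4m-1}{4m^2},\qquad \lambda'_m=\frac{6m-1}{8m^2}\qquad(m\ge1).
\]
These fractions are reduced and have distinct denominators. Let
\begin{align*}
\Lambda&=\{\lambda_m:m\not\equiv5\ (\mathrm{mod}\ 10)\}\cup\{\lambda'_m:m\ge1\}\cup\{0\}\\
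&=\{\tfrac34,\tfrac58,\tfrac7{16},\tfrac{11}{32},\tfrac{11}{36},\tfrac{17}{72},\dots\}\cup\{0\}.
\end{align*}
For $F$ and $p\ne2,5$, put $\lambda(p)=\lambda_t$ if $h$ is even and $\lambda(p)=\lambda'_{t/2}$ if $h$ is odd. With $\ell$ running over primes, put
\[
A=\prod_\ell\Bigl(1-\frac1{\ell(\ell-1)}\Bigr),\qquad
\omega(m)=\frac{\kappa(m)}{m^2}\prod_{\ell\mid m,\ \ell\nmid10}\frac{\ell^2-1}{\ell^2-\ell-1},
\]
where $\kappa(m)=8/3$ if $5\mid m$ and $\kappa(m)=1$ otherwise.

\begin{theorem}\label{C}
\textup{(a)} There are infinitely many primes with $\dens(p)\ll p^{-1/2}$. In particular, $0$ is a limit point of $\{\dens(p)\}$.

\textup{(b)} For $p\neq2,5$, the distance from $\dens(p)$ to $\Lambda$ is at most $2/\sqrt p+5/p$. Every limit point of $\{\dens(p)\}$ lies in $\Lambda$. A nonzero $\lambda\in\Lambda$ is a limit point if and only if infinitely many primes have $e=1$ and $\lambda(p)=\lambda$.

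\textup{(c)} Assume GRH for Dedekind zeta functions, and assume that Wall--Sun--Sun primes have density zero among the primes. Then the set of limit points is exactly $\Lambda$. Moreover, $\dens(p)$ has a purely atomic limiting distribution, with mass
\[
\begin{array}{ll}
\frac{20}{19}A\,\omega(m)&\text{at }\lambda_m,\text{ for }\gcd(m,10)=1,\\[3pt]
\frac{18}{19}A\,\omega(m)&\text{at }\lambda_m,\text{ for even }m,\\[3pt]
\frac{9}{19}A\,\omega(m)&\text{at }\lambda'_m,\text{ for all }m.
\end{array}
\]
\end{theorem}

Of these three theorems, only Theorem~\ref{C}(c) is conditional. I do not prove unconditionally that a nonzero limit point exists. By (b), that is equivalent to an Artin-type statement: $t$ is bounded on some infinite set of primes with $e=1$.

\section{The exact formula}\label{exact}

The ring $R$ is $\Z_p\times\Z_p$ if $\epsilon=1$, and is the unramified quadratic extension of $\Z_p$ if $\epsilon=-1$. Put $\delta=\theta-\bar\theta$, so that $\delta^2=D$, and put $\gamma=(u_1-\bar\theta u_0)/\delta$. Then
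\[
u_n=\Tr(\gamma\theta^n),\qquad \Nm\theta=-1,\qquad c:=\Nm\gamma=-\Delta/D\in\Z_p^\times,\qquad \rho=\gamma/\bar\gamma .
\]
The trace form is perfect and $\gamma$ is a unit. So $m$ is a period of $u$ modulo $p^k$ exactly when $\theta^m\equiv1\pmod{p^k}$. Taking norms shows that such an $m$ is even. Thus $h$ is the order of $\theta^2$ modulo $p$, and $e=\nu(\theta^{2h}-1)$.

Let $T=\{x\in R:\Nm x=1\}$, and let $T_k=T\cap(1+p^kR)$ for $k\ge1$. Recall that $T=\mu\times T_1$ with $\mu$ cyclic of order $p-\epsilon$, and that the logarithm identifies $T_k$ with $p^k\delta\Z_p$. Hence $h\mid p-\epsilon$. Also, raising $x\in T_1$ to a power prime to $p$ preserves $\nu(x-1)$. For $F$ this gives $\nu_p(F_{p-\epsilon})=\nu(\theta^{2ht}-1)=e$, as claimed in the introduction.

The closure of $\{\theta^{2n}:n\ge0\}$ is
\[
H=\mu_h\times T_e=\{x\in T:x^h\in T_e\},
\]
where $\mu_h\subset\mu$ has order $h$. So the closure of $\{u_n\}$ is $\Tr(\Gamma_0\cup\Gamma_1)$, where $\Gamma_j=\gamma\theta^jH$. The set $\Gamma_j$ is the union of the $h$ \emph{cells} $\gamma\theta^nT_e$ with $0\le n<2h$ and $n\equiv j\pmod 2$. These cells are distinct modulo $p$. Since $\theta/\bar\theta=-\theta^2$, we have
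\begin{equation}\label{ratio}
(x/\bar x)^h\equiv(-1)^{jh}\rho^h\pmod{p^e}\qquad(x\in\Gamma_j).
\end{equation}

The next lemma extends the local analysis of \cite{BR}, where the case $0<\nu(b)<e$ does not arise.

\begin{lemma}\label{cell}
Let $x=a+b\delta\in R^\times$ with $a,b\in\Z_p$. If $\nu(b)<e$, then $\Tr(xT_e)=2a+p^{e+\nu(b)}\Z_p$. Otherwise $\Tr(xT_e)$ has measure $1/(2p^{2e-1}(p+1))$, and $xT_e$ meets $\Z_p^\times$.
\end{lemma}

\begin{proof}
We have $T_e=\{(1+\delta y)/(1-\delta y):y\in p^e\Z_p\}$ and
\[
\Tr\Bigl(x\,\frac{1+\delta y}{1-\delta y}\Bigr)=2a+4D\,\frac{by+ay^2}{1-Dy^2}.
\]
Suppose $\nu(b)<e$, and write $y=p^ez$. The last fraction equals $bp^e(z+pg(z))$, where $g$ is a power series over $\Z_p$ converging on $\Z_p$. The map $z\mapsto z+pg(z)$ is a bijection of $\Z_p$ by the contraction principle. This proves the first claim.

Suppose $\nu(b)\ge e$. Then $x/\bar x\in T_e$ has a square root $w\in T_e$, and $x/w$ is fixed by conjugation. So we may assume $b=0$. Since $y\mapsto y/\sqrt{1-Dy^2}$ permutes $p^e\Z_p$, the image is $2a+4Da\,p^{2e}\{z^2:z\in\Z_p\}$. The squares in $\Z_p$ have measure $\sum_{k\ge0}\frac{p-1}2p^{-2k-1}=\frac{p}{2(p+1)}$.
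\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
Write $x=\gamma\theta^n=a+b\delta\in\Gamma_j$. Then $2u_{n+1}-Pu_n=\Tr(x\delta)=2Db$. So $n$ is critical exactly when $p\mid b$, and we then call the cell critical. In that case $a^2\equiv(-1)^jc\pmod p$. Hence each $\Gamma_j$ has at most two critical cells, and critical cells of different parity have different traces modulo $p$.

Suppose $x'=a'+b'\delta\in\Gamma_j$ and $\Tr x'\equiv\Tr x\pmod{p^e}$. Comparing norms gives $b'^2\equiv b^2\pmod {p^e}$.

If $p\nmid b$, then $x'\equiv x$ or $x'\equiv\bar x\pmod{p^e}$. By \eqref{ratio}, $\bar x\in\Gamma_j$ exactly when $s_j=e$. So exactly $1/\sigma_j$ cells of $\Gamma_j$ have this trace modulo $p^e$. By Lemma~\ref{cell}, each maps onto the whole residue class.

If $p\mid b$, then $x'\equiv x\pmod p$, so $x'$ lies in the cell of $x$. Moreover $x/\bar x\in T_1$ and $\nu(x/\bar x-1)=\nu(b)$. So \eqref{ratio} gives $\min(e,\nu(b))=s_j$. By Lemma~\ref{cell}, the trace of this cell has measure $\beta_j$.

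For a residue $r$ modulo $p^e$, let $w_j(r)$ be $\sigma_j$ times the number of cells of $\Gamma_j$ with trace $r$. Put $w(r)=1-(1-w_0(r))(1-w_1(r))$. Then
\[
\sum_rw(r)=(\sigma_0+\sigma_1)h-\sigma_0\sigma_1J .
\]
If $r$ is not attained, then $w(r)=0$. If a noncritical cell has trace $r$, then $w(r)=1$. In both cases the class $r$ contributes $w(r)/p^e$ to the density. Any other $r$ is the trace of a single cell, which is critical, and these cells are exactly those counted by $Z_0$ and $Z_1$. Such a class has $w(r)=\sigma_j$ and contributes $\beta_j$. Summing over $r$ proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
The last paragraph shows that $Z_0+Z_1=Z(p)$. By \cite[\S2]{BR}, the set of Lucas zeros is $\{h\}$ if $h$ is odd, is empty if $h\equiv2\pmod4$, and is $\{h/2,3h/2\}$ if $4\mid h$. Assume it is nonempty, and let $i$ be its least element.

Each Lucas zero has a parity $j$ with $s_j=e$. By Lemma~\ref{cell} its cell contains some $a\in\Z_p^\times$, and then $\Gamma_{1-j}=a\theta H$. So this zero is \emph{not} counted by $Z(p)$ exactly when
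\begin{equation}\label{absorb}
\Tr w\equiv2\pmod{p^e}\quad\text{for some }w\in\theta H .
\end{equation}
It remains to show that \eqref{absorb} is equivalent to $p^e\mid Q_i$.

Let $w\in R$ have norm $-1$, and work modulo $p^e$. We claim that $\Tr(w^i)\equiv0$ if and only if $w$ or $\bar w$ lies in $\theta H$. The first condition says $w^{2i}\equiv-(-1)^i$, and $w\in\theta H$ says $w^h\equiv\theta^h$. The only square roots of $1$ of norm $1$ are $\pm1$. If $4\mid h$, it follows that $\theta^h\equiv-1$, and both conditions read $w^h\equiv-1$. If $h$ is odd, the square roots of $1$ of norm $-1$ are $\pm\theta^h$, and conjugation swaps them. Both conditions then read $w^{2h}\equiv1$. This proves the claim.

If $\Nm w=-1$ and $\Tr w\equiv2$, then $\Tr(w^i)\equiv Q_i$. So \eqref{absorb} implies $p^e\mid Q_i$.

Conversely, suppose $p^e\mid Q_i$. In $\F_p[x]/(x^2-2)$, the element $(1+x)^2=3+2x\ne\pm1$ has norm $1$ and satisfies $(3+2x)^i=-(-1)^i$. Its order therefore exceeds $2$, divides $h$ and hence $p-\epsilon$, and divides $p-(2/p)$. Thus $(2/p)=\epsilon$. So $R$ contains an element of trace $2$ and norm $-1$, and the claim gives \eqref{absorb}.
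\end{proof}

\section{Coincidences modulo $p$}\label{modp}

Define $J_1$ like $J$, but with the congruence taken modulo $p$. Thus $J\le J_1$, with equality if $e=1$. Write $k=\overline{\F}_p$.

\begin{proposition}\label{weil}
We have $|J_1-p/t^2|\le4\sqrt p+1$.
\end{proposition}

\begin{proof}
Let $\mathbb T$ be the norm-one torus of $R/pR$ over $\F_p$. The group $\mathbb T(\F_p)$ is cyclic of order $ht$, and its $t$-th power map is $t$-to-one onto the reduction of $H$. Hence the curve
\[
C=\{(\xi,\eta)\in\mathbb T^2:\Tr(\gamma\xi^t)=\Tr(\gamma\theta\eta^t)\}
\]
has $t^2J_1$ points over $\F_p$. Over $k$ we identify $\mathbb T$ with $\mathbb G_m$, and the equation becomes
\[
X+c/X=Y-c/Y=:z,\qquad X=\gamma\xi^t,\quad Y=\gamma\theta\eta^t .
\]
Note that $(X-c/X)^2=z^2-4c$ and $(Y+c/Y)^2=z^2+4c$. These cannot both vanish, and $p\nmid t$, so $C$ is smooth.

The curve in the coordinates $(X,Y)$ has function field
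\[
E=k\bigl(z,\sqrt{z^2-4c},\sqrt{z^2+4c}\bigr).
\]
This is a biquadratic extension of $k(z)$ with four branch points. By the Riemann--Hurwitz formula it has genus $1$. There are four places above $z=\infty$, at which $(\ord X,\ord Y)$ takes the four values $(\pm1,\pm1)$. The functions $X,Y$ have no other zeros or poles.

Suppose $X^aY^b$ is an $\ell$-th power in $E$, where $\ell$ is prime and $(a,b)\not\equiv(0,0)\pmod\ell$. Then $\ell$ divides $a+b$ and $a-b$. So $\ell=2$, both $a$ and $b$ are odd, and $XY$ is a square. But $XY$ has just one pole, which is double. Its square root would have degree $1$, which is impossible in genus $1$.

By Kummer theory, $E(X^{1/t},Y^{1/t})/E$ has degree $t^2$. So $C$ is absolutely irreducible. This extension is tamely ramified with index $t$ at the four places above $\infty$, and is unramified elsewhere. The smooth completion of $C$ thus has $4t$ additional geometric points and genus $g=2t^2-2t+1$. The Hasse--Weil bound gives $|t^2J_1-p|\le2g\sqrt p+4t$. Therefore
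\[
|J_1-p/t^2|\le(4-2/t)\sqrt p+4/t\le4\sqrt p+1.\qedhere
\]
\end{proof}

For short periods we change variables. Let $\mathcal O$ be the unramified quadratic extension of $\Z_p$, and fix a $\Z_p$-algebra map $R\to\mathcal O$. For $m$ even and $n$ odd, define elements of $\mathcal O^\times$ by
\[
X=\gamma\theta^m,\quad Y=\gamma\theta^n,\quad U=XY/c=\rho\,\theta^{m+n},\quad V=X/Y=\theta^{m-n}.
\]
Then $u_m=X+c/X$ and $u_n=Y-c/Y$. Modulo any power of $p$, the congruence $u_m\equiv u_n$ is equivalent to $U(1-V)\equiv1+V$. It forces $V\not\equiv\pm1\pmod p$, so it can be written as
\begin{equation}\label{mob}
U\equiv M(V),\qquad M(x):=\frac{1+x}{1-x}.
\end{equation}
Since $m\pm n$ is odd,
\begin{equation}\label{const}
V^h\equiv\theta^h,\qquad U^h\equiv(\rho\theta)^h\pmod{p^e}.
\end{equation}
The pair $(m,n)\in[0,2h)^2$ is determined by $(X,Y)$ modulo $p$, and $X^2=cUV$. Hence \emph{each value of $V$ modulo $p$ comes from at most two of the pairs counted by $J_1$.}

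\begin{proposition}\label{short}
We have $J_1\ll h^{2/3}+h^2/p$.
\end{proposition}

\begin{proof}
We use a theorem of Corvaja and Zannier \cite[Theorem 2]{CZ}. Let $f_1,f_2$ be rational functions on a smooth projective curve of genus $g$ over $k$. Assume they are multiplicatively independent modulo constants and have nonzero differentials. Let $S$ be the set of their zeros and poles, let $\chi=|S|+2g-2$, and let $d=\deg f_1\deg f_2$. Then the number of points outside $S$ with $f_1=f_2=1$ is at most $\max(3(2d\chi)^{1/3},12d/p)$.

Apply this on $\mathbb P^1$ with $f_1=(x/\theta)^h$ and $f_2=(M(x)/(\rho\theta))^h$. The hypotheses hold because $p\nmid h$ and the two divisors have disjoint supports. Here $\chi=2$ and $d=h^2$. The result follows from \eqref{mob} and \eqref{const}.
\end{proof}

\section{Coincidences modulo $p^2$}

When $t$ is bounded, $J_1$ has order $h$. For $e\ge2$ we must show that few of these coincidences survive modulo $p^2$. The proof adapts the application of Stepanov's method to the truncated logarithm by Mit'kin \cite{Mi} and Heath-Brown \cite{HB}.

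\begin{proposition}\label{step}
If $e\ge2$, then $J\ll p^{2/3}$.
\end{proposition}

\begin{proof}
Let $\mathcal V\subset k\setminus\{0,\pm1\}$ be the set of reductions of $V$ for the pairs counted by $J$. Then $J\le2|\mathcal V|$. We may assume $p\ge11$ and $|\mathcal V|\ge3$.

\emph{Step 1: a polynomial vanishing on $\mathcal V$.}
Raise \eqref{const} to the power $t$. This gives $a,b\in\mathcal O^\times$, independent of the pair, with
\[
V^p\equiv aV^\epsilon,\qquad U^p\equiv bU^\epsilon\pmod{p^2}.
\]
Put $W=V^p$. By \eqref{mob},
\begin{equation}\label{psi}
M(V)^p\equiv\Psi(W)\pmod{p^2},\qquad\Psi(w):=b\,M\bigl((w/a)^\epsilon\bigr)^\epsilon .
\end{equation}
Here $\Psi\in\mathrm{PGL}_2(\mathcal O)$. Since $M(V)^p\equiv M(W)\pmod p$, the reductions of $\Psi$ and $M$ agree at three points, and so are equal. Therefore
\[
\Psi(w)=\frac{1+w+p\,l_1(w)}{1-w+p\,l_2(w)}
\]
for some $l_1,l_2\in\mathcal O[w]$ of degree at most $1$.

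Let $f(x)=\sum_{n=1}^{p-1}x^n/n$, so that $(1-x)^p\equiv1-x^p-pf(x)\pmod{p^2}$. Clear denominators in \eqref{psi} and divide by $p$. We find that every element of $\mathcal V$ is a root of
\[
G(x)=(1+x^p)f(x)-(1-x^p)f(-x)+l(x^p)\in k[x],
\]
where $l(w)=(1+w)l_2(w)-(1-w)l_1(w)$. We have $\deg G\le2p$. From $f'(x)=(1-x^{p-1})/(1-x)$ we obtain
\begin{equation}\label{ode}
x(1-x^2)G'(x)=2(x-x^p)(1+x^{p+1}).
\end{equation}

\emph{Step 2: the auxiliary polynomial.}
Define a derivation of $k[x,w,g]$ by
\[
\partial x=x(1-x^2),\qquad\partial w=0,\qquad\partial g=2(x-w)(1+xw).
\]
By \eqref{ode}, the substitution $w=x^p$, $g=G(x)$ turns $\partial$ into $x(1-x^2)\frac d{dx}$.

Put $B=\lfloor p^{1/3}\rfloor\ge2$ and $B'=\lfloor B^2/3\rfloor$. The polynomials $\Phi\in k[x,w,g]$ with $\deg_x\Phi<B^2$, $\deg_w\Phi<B$ and $\deg_g\Phi<B$ form a space of dimension $B^4$. Each application of $\partial$ raises the degrees in $x$ and in $w$ by at most $2$. So for $n<B'$, the exponents of the Laurent polynomial $(\partial^n\Phi)(x,ax^\epsilon,0)$ lie in a fixed set of size at most $B^2+B+4n<3B^2$. Requiring these $B'$ Laurent polynomials to vanish imposes fewer than $B^4$ linear conditions. Choose a solution $\Phi\ne0$, and put
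\[
\Phi^*(x)=\Phi(x,x^p,G(x)).
\]

At each $v\in\mathcal V$ we have $v^p=av^\epsilon$, $G(v)=0$ and $v(1-v^2)\neq0$. Since $B'<p$, the polynomial $\Phi^*$ vanishes to order at least $B'$ at $v$. Also $\deg\Phi^*\le4pB$. If $\Phi^*\ne0$, then $|\mathcal V|\le4pB/B'\ll p^{2/3}$, as required.

\emph{Step 3: $\Phi^*\ne0$.}
Let $\Phi_0(x,g)\ne0$ be the coefficient of the lowest power of $w$ in $\Phi$. It suffices to show that $\Phi_0(x,G(x))\neq0$ in $k[x]/(x^p)$.

In this ring $G=\tau+l(0)$, where $\tau=f(x)-f(-x)=2x+\cdots$. The powers $1,\tau,\dots,\tau^{p-1}$ form a basis. Write $M=M(x)$. Since $\tau$ is the truncation of $\log M$, we have $M^i=\sum_{n<p}(i\tau)^n/n!$ for $i\ge0$. Indeed, this identity holds in $\Q[x]/(x^p)$ and is $p$-integral. Substituting $x=(M-1)/(M+1)$ gives
\[
(M+1)^{B^2-1}\Phi_0(x,G)=\sum_{i<B^2,\ j<B}c_{ij}\,\tau^jM^i,
\]
with $c_{ij}\in k$ not all zero.

For $n<p$, the coefficient of $\tau^n/n!$ in $\tau^jM^i$ is the $j$-th derivative of $y^n$ at $y=i$. If the sum vanished, we would therefore have $\sum c_{ij}q^{(j)}(i)=0$ for all $q\in k[y]$ of degree less than $p$. But $B^3\le p$, so the Chinese remainder theorem lets us prescribe $q$ modulo $(y-i)^B$ for all $0\le i<B^2$. Since $j!\neq0$ in $k$ for $j<B$, the values $q^{(j)}(i)$ are then arbitrary. This forces all $c_{ij}=0$, a contradiction.
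\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{B}(a) gives
\[
p^e(\dens_u(p)-\Theta)=-\sigma_0\sigma_1(J-h^2/p^e)+O(1).
\]

Let $e=1$. If $h\le p^{3/4}$, then $h^2/p\le h^{2/3}\le p^{1/2}$, and we use Proposition~\ref{short}. If $h>p^{3/4}$, we use Proposition~\ref{weil} and $h^2/p=p/t^2+O(1)$.

Let $e\ge2$. Then $h^2/p^e=O(1)$. We use Propositions~\ref{short} and~\ref{step}, together with
\[
\min(h^2/p,\,p^{2/3})\le(h^2/p)^{2/5}(p^{2/3})^{3/5}=h^{4/5}.
\]

Since $h/p^e\le4/3$, we have $\Theta\ge\frac23h/p^e$. This gives the relative error.

Finally, for $e=1$ we have $|h-p/t|\le1$ and $0\le p\sum_jZ_j(\sigma_j/p-\beta_j)\le2$. By Theorem~\ref{B}(a) and Proposition~\ref{weil}, $p$ times the left side of \eqref{explicit} is at most $2+\sigma_0\sigma_1(4\sqrt p+1)+2$.
\end{proof}

\section{Limit points}

From now on $u=F$, and $\theta$ is the golden ratio. If $\epsilon=1$, then $\theta^{p-1}\equiv1\pmod p$, so $t$ is even. If $\epsilon=-1$, then $\theta^{p+1}\equiv-1\pmod p$, so $t$ is odd and $h$ is even. In that case also $5\nmid t$, since $p\not\equiv-1\pmod5$. Thus $t\not\equiv5\pmod{10}$, and $\lambda(p)\in\Lambda$.

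\begin{proof}[Proof of Theorem~\ref{C}(a)]
Let $q$ be a large prime, and let $p\mid F_q$. Then $p\neq2,5$, and $-\theta^2$ has order $q$ modulo $p$. Hence $p\equiv\pm1\pmod q$ and $h=2q$. Also $\nu_p(F_q)=\nu((-\theta^2)^q-1)=e$.

Choose $p\mid F_q$ with $x=p^e$ maximal. Let $n$ be the number of primes up to $x$ that are $\equiv\pm1\pmod q$. Then
\[
q\ll\log F_q\le n\log x .
\]
The trivial bound $n\ll x/q$ shows that $x\ge q^{3/2}$ for large $q$. The Brun--Titchmarsh inequality then gives $n\ll x/(q\log x)$, so $x\gg q^2$. Therefore
\[
0<\dens(p)\le\pi(p)/p^e=4q/x\ll x^{-1/2}\le p^{-1/2}.
\]
Different $q$ give different $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
If $e=1$, then \eqref{explicit} gives $|\dens(p)-\lambda(p)|\le2/\sqrt p+5/p$. If $e\ge2$, then $\dens(p)\le2(p+1)/p^2\le3/p$. The set $\Lambda$ is closed, and its nonzero points are isolated.

All the assertions follow once we know that a fixed nonzero $\lambda\in\Lambda$ equals $\dens(p)$ for only finitely many $p$ with $e=1$. By \eqref{BR}, $p$ divides the denominator of $\dens(p)$ unless $2N(p)+Z(p)\in\{p,2p\}$. In these two cases $\dens(p)$ is within $1/p$ of $\frac12$ or of $1$. Neither number lies in $\Lambda$.
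\end{proof}

Part (c) follows from (b), the estimate $\dens(p)=\lambda(p)+O(p^{-1/2})$ for $e=1$, and the next proposition. Its proof is Hooley's method \cite{Ho}. For related densities attached to quadratic units, see Lenstra \cite{Le} and Roskam \cite{Ro}.

\begin{proposition}
Assume GRH. For each nonzero $\lambda\in\Lambda$, the primes with $\lambda(p)=\lambda$ have natural density equal to the mass listed in Theorem~\ref{C}(c). These masses are positive and sum to $1$.
\end{proposition}

\begin{proof}
\emph{Degrees.} Let $K=\Q(\sqrt5)$, $K_n=K(\zeta_n,\theta^{1/n})$ and $d(n)=[K_n:K]$. Suppose $\theta$ were an $\ell$-th power in $K(\zeta_n)$ for a prime $\ell\mid n$. Its positive real $\ell$-th root would lie in an abelian extension of $\Q$, and so would be totally real. For $\ell=2$ this contradicts $\bar\theta<0$. For odd $\ell$ it contradicts the irreducibility of $x^\ell-\theta$ over $K$, which holds because $\theta$ is a fundamental unit.

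By Kummer theory, $d(n)=n\varphi(n)$ if $5\nmid n$, and $d(n)=n\varphi(n)/2$ if $5\mid n$. This function is multiplicative. So fields $K_n$ with pairwise coprime indices are linearly disjoint over $K$.

\emph{Split primes.} Here densities are relative to the primes with $\epsilon=1$. Let $I$ be the index of $\langle\theta\rangle$ in the multiplicative group modulo a prime of $K$ above $p$. Then $t=\gcd(2I,p-1)$. Apart from finitely many primes, $n\mid I$ exactly when this prime splits completely in $K_n$. By Chebotarev's theorem, conditions at finitely many different $\ell$ are independent. For odd $\ell$, the condition $\ell^a\mid t$ has density $1/d(\ell^a)$.

At $\ell=2$, for $b\ge\max(i,1)$, the conditions $2^b\mid p-1$ and $2^i\mid I$ hold together with density $1/[K(\zeta_{2^b},\theta^{1/2^i}):K]=2^{1-b-i}$. Let $a\ge1$.
\begin{itemize}
\item We have $\nu_2(t)=a$ with $h$ odd exactly when $\nu_2(p-1)=a$ and $\nu_2(I)\ge a-1$. This has density $2\cdot4^{-a}$.
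\item We have $\nu_2(t)=a$ with $h$ even exactly when $\nu_2(p-1)>a$ and $\nu_2(I)=a-1$. This has density $4^{-a}$.
\end{itemize}

\emph{Inert primes.} Here $\gcd(t,10)=1$. Let $\gcd(n,10)=1$. Then $K_n/\Q$ is Galois. Since $d(n)=n\varphi(n)$, the conjugation of $K$ extends to an automorphism $\tau_n$ with $\tau_n(\zeta_n)=\zeta_n^{-1}$ and $\tau_n(\theta^{1/n})=-\theta^{-1/n}$. It acts by $y\mapsto-1/y$ on all roots of $(y^n-\theta)(y^n-\bar\theta)$, so it is central.

Modulo $p$, the element $\theta$ generates a subgroup of index $t$ in the group of $2(p+1)$-th roots of unity. So, for $p\nmid n$, we have $n\mid t$ exactly when every $n$-th root $y$ of $\theta$ satisfies $y^{p+1}=\pm1$. The sign must be $-1$, because $\theta^{p+1}=-1$. Thus $n\mid t$ exactly when the Frobenius of $p$ is $\tau_n$. This has density $1/d(n)$ among inert primes, and again conditions at different $\ell$ are independent.

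\emph{Large prime factors of $t$.} We show that the primes $p$ for which $t$ has a prime factor $\ell>y$ have upper density $O(1/y)$, for $y\ge5$. Count $p\le x$ in three ranges of $\ell$.

If $\ell\mid t$, the Frobenius of $p$ in $K_\ell/\Q$ is $1$ or $\tau_\ell$. This field has degree $2\ell(\ell-1)$ and is unramified outside $10\ell$. Under GRH, the effective Chebotarev theorem \cite[Th\'eor\`eme 4]{Se} bounds the number of such $p\le x$ by $O(x/(\ell^2\log x)+\sqrt x\log(\ell x))$. So the primes $y<\ell\le\sqrt x/\log^2x$ contribute $O(x/(y\log x)+x/\log^2x)$.

For $\sqrt x/\log^2x<\ell\le\sqrt x\log x$, we use $p\equiv\pm1\pmod\ell$. By the Brun--Titchmarsh inequality and Mertens' theorem, the contribution is $O(x\log\log x/\log^2x)$.

For $\ell>\sqrt x\log x$, we have $h\le2\sqrt x/\log x$ and $p\mid F_{2h}$. Since $F_{2h}$ has $O(h)$ prime factors, the contribution is $O(x/\log^2x)$.

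\emph{Conclusion.} Letting $y\to\infty$, the density of primes with given $t$ and given parity of $h$ is $\frac12$ times the product of the local densities. For $\ell\nmid10$, the local density of $\nu_\ell(t)=0$ is $1-\frac1{\ell(\ell-1)}$, and the product of these numbers is $40A/19$. Requiring $\nu_\ell(t)=a\ge1$ instead multiplies the local density by $\ell^{-2a}(\ell^2-1)/(\ell^2-\ell-1)$. For split primes, the factor at $5$ is $\frac9{10}$ if $5\nmid t$, and is $\frac9{10}\cdot\frac83\cdot5^{-2a}$ if $\nu_5(t)=a\ge1$.

Including the factors at $2$, we get $\frac{20}{19}A\omega(t)$ for inert primes. For split primes we get $\frac{18}{19}A\omega(t)$ when $h$ is even, and $\frac{36}{19}A\omega(t)=\frac9{19}A\omega(t/2)$ when $h$ is odd. Finally, $\sum_{\gcd(m,10)=1}\omega(m)=19/(40A)$. Hence the three families have total masses $\frac12$, $\frac16$ and $\frac13$.
\end{proof}

\end{document}
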